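\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\Gg{{\mathfrak g}}
\def\Gb{{\mathfrak b}}
\def\Gp{{\mathfrak p}}
\def\BZ{{\mathbb Z}}
\def\BC{{\mathbb C}}
\def\CB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CK{{\mathcal K}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\ad{{\mathrm{ad}}}
\def\id{{\mathrm{id}}}
\def\ev{{\mathrm{ev}}}
\def\res{{\mathrm{res}}}
\def\tr{{\mathrm{tr}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Trace}{Trace}

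\begin{document}
\title[Traces and quantized flag manifolds]
{Traces and the cohomology of differential operators on quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanisaki determined the derived induction of the quantized coordinate algebra of a Borel subgroup, with its adjoint action, under a hypothesis which for complex roots of unity forces the order to be a prime power. We give a shorter proof, valid over every field and for every value of the parameter. In a Grothendieck ring of functors we write the identity as a sum of twists of functors with values in modules over the whole quantum group, and then we take traces. As a consequence, his description of the cohomology of twisted differential operators on the quantized flag manifold holds without the prime power assumption.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
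The localization theorem of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR} for Lie algebras in positive characteristic rests on a computation of the cohomology of the sheaf of twisted differential operators on the flag manifold. For quantum groups at roots of unity, Tanisaki \cite{T2} turned the analogous computation into a question about the induction functor, and in \cite{T3} he answered it for roots of unity of prime power order. The purpose of this paper is to give a simpler proof of the main result of \cite{T3}. The proof needs no hypothesis on the parameter.

\subsection{}
Fix a simple, simply connected complex algebraic group $G$, a maximal torus $H$ with Weyl group $W$, and the Borel subgroup $B\supset H$ whose roots are negative. Let $K$ be \emph{any} field and $q$ \emph{any} element of $K^\times$. We write $\CO(G)$, $\CO(B)$, $\CO(H)$ for the quantized coordinate algebras over $K$ with parameter $q$. The subscript $\ad$ indicates the adjoint action, and $\Ind$ is induction from the quantum Borel subgroup to the quantum group. There is a natural homomorphism
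\[
\Psi:\CO(G)_\ad\otimes_{\CO(H)^{W\bullet}}\CO(H)\longrightarrow\Ind(\CO(B)_\ad),
\]
where $\bullet$ is a twisted action of $W$. The definitions are recalled in Section \ref{sec:O}.

\begin{theorem}\label{thm:1}
The map $\Psi$ is bijective, and $R^j\Ind(\CO(B)_\ad)=0$ for all $j>0$.
\end{theorem}

For a $K$-algebra homomorphism $t:\CO(H)\to K$ put
\[
\CO(G)_{\ad,t}=\CO(G)_\ad\otimes_{\CO(H)^{W\bullet}}K,\qquad
\CO(B)_{\ad,t}=\CO(B)_\ad\otimes_{\CO(H)}K .
\]

\begin{theorem}\label{thm:2}
For every $t$, the map $\CO(G)_{\ad,t}\to\Ind(\CO(B)_{\ad,t})$ adjoint to restriction is bijective, and $R^j\Ind(\CO(B)_{\ad,t})=0$ for all $j>0$.
\end{theorem}

The main result of \cite{T3}, Theorem 8.1 there, is Theorem \ref{thm:2} with an extra assumption: $t$ must be defined over a Noetherian $\BZ[q^{\pm1}]$-subalgebra $\CR\subset K$ such that $\CR/(q-1)$ is non-zero and contains a field, and $\bigcap_n(q-1)^n\CR=0$. The two theorems above are Conjectures 6.9 and 6.10 of \cite{T3} for coefficients in a field. Through the reduction of \cite{T2} they give
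\[
R\Gamma(\CB_\zeta,\DD_{\CB_\zeta,t})\cong U_{\zeta,t}
\]
for all $t$, without assuming that the order of the root of unity $\zeta$ is a prime power (Corollary \ref{cor:D}).

\subsection{}
The proof has two steps. We consider functors on $B$-modules which commute with tensoring by $G$-modules. The first step (Proposition \ref{prop:one}) is an identity
\begin{equation}\label{eq:intro}
[\id]=\sum_r\,[\Phi_r(-)\otimes K_{\lambda_r}]
\end{equation}
in their Grothendieck ring, where each $\Phi_r$ takes values in complexes of $G$-modules. For $SL_2$ it is the class of Beilinson's resolution of the diagonal of $\mathbb P^1$. In general it follows from the rank one case by a calculation with Demazure operators.

The second step (Section \ref{sec:tr}) attaches to each such functor a trace, which depends only on its class. The trace of the identity functor accounts for all of $R\Ind(\CO(B)_\ad)$. The trace of $\Phi_r$ factors through $\CO(G)_\ad$, which lies in degree zero. So \eqref{eq:intro} gives the vanishing, and it also gives a formula for $\Psi^{-1}$.

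The argument of \cite{T3} uses a good filtration of $\CO(G)_\ad$, a series of base change theorems, finite generation of certain Ext modules, Nakayama's lemma, and the geometry of the Grothendieck--Springer map in positive characteristic. None of these is used here, and the case $q=1$ is proved together with all the others. Our one substantial input is the quantum form of the theorems of Kempf and Demazure on dominant characters (Proposition \ref{prop:KD}). Kempf's theorem is needed in \cite{T3} as well. The proofs of Theorems \ref{thm:1} and \ref{thm:2} use no result of \cite{T3}.

\subsection{}
The case of a prime order greater than the Coxeter number is treated in \cite{BK}; see the introduction of \cite{T3} for a gap in that argument. For $SL_n$, Tanisaki \cite{T5} proved Theorem \ref{thm:1} by a Koszul resolution when $q$ is transcendental or $q^2$ has finite order at least $n$. As far as we know the general case was open; compare \cite[0.2]{V}.

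The ideas which we combine have classical sources. The identity \eqref{eq:intro} is a quantum version of the decomposition of the diagonal of the flag manifold in equivariant $K$-theory \cite{St}, \cite{KL}. For the operators and functors of Demazure used to prove it see \cite{D}, \cite{HLS}, \cite{AK}. Panin \cite{P} and Tabuada \cite{Ta} computed additive invariants of flag manifolds from such a decomposition. Our trace is an explicit instance of the functoriality and additivity of Hochschild homology \cite{Ke}, whose relation to the Grothendieck--Springer map is exploited in \cite{BCHN} and \cite{E}. For $q=1$, Samokhin and van der Kallen \cite{SK} have constructed a $G$-linear semiorthogonal decomposition of the derived category of $B$-modules. That is much deeper than \eqref{eq:intro}, and the point here is that an equality of classes suffices.

\subsection{}
Tensor products of modules are over $K$, and $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$. Multiple complexes are replaced by their direct sum total complexes, with the usual Koszul signs. A complex is called \emph{finite} if its total dimension is finite.

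\section{Quantized coordinate algebras}\label{sec:O}
\subsection{}
Let $\Lambda$ be the weight lattice, $\Lambda^+$ the set of dominant weights and $\Delta^+$ the set of positive roots. Let $\alpha_i$, $\varpi_i$, $s_i$ $(i\in I)$ be the simple roots, fundamental weights and simple reflections, and put $\rho=\sum_i\varpi_i$. The group ring $\BZ[\Lambda]$ has basis $e^\lambda$. We fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element of $W$.

Let $U(\Gg)$ be Lusztig's divided power form of the quantized enveloping algebra, specialized to $(K,q)$, with the conventions of \cite[Section 2]{T3}. The Hopf subalgebra $U(\Gb)$ is generated by the Cartan part and the $f_i^{(n)}$. Adding the $e_i^{(n)}$ for one $i$ gives $U(\Gp_i)$. The group-like element $\kappa=k_{2\rho}$ satisfies
\begin{equation}\label{eq:S2}
S^2(u)=\kappa^{-1}u\kappa .
\end{equation}
By a $G$-module, $P_i$-module or $B$-module we mean an integrable module over the corresponding algebra, that is, a locally finite one which is the sum of its weight spaces with weights in $\Lambda$. The derived categories of $G$-modules and $B$-modules are $D(G)$ and $D(B)$. The simple $B$-modules are the one-dimensional modules $K_\lambda$ $(\lambda\in\Lambda)$, and $K=K_0$. Taking characters identifies the Grothendieck rings of finite-dimensional $B$-modules and $G$-modules with $\BZ[\Lambda]$ and $\BZ[\Lambda]^W$.

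For modules $X,Y$ with $\dim X<\infty$, we let $u$ act on $\Hom_K(X,Y)$ by $f\mapsto\sum u_{(0)}f\,S(u_{(1)})$. Module maps $E\to\Hom_K(X,Y)$ are then the same as module maps $E\otimes X\to Y$, and $f\mapsto f\otimes1$ is a module map $\Hom_K(X,Y)\to\Hom_K(X\otimes X',Y\otimes X')$.

\subsection{}
The algebras $\CO(G)\subset U(\Gg)^*$ and $\CO(B)\subset U(\Gb)^*$ are spanned by the matrix coefficients of finite-dimensional modules, and $\res:\CO(G)\to\CO(B)$ is restriction. The adjoint action on each is
\[
\langle\ad(u)\varphi,v\rangle=\sum\langle\varphi,S^{-1}(u_{(1)})\,v\,u_{(0)}\rangle .
\]
For a finite-dimensional $B$-module $X$ define
\[
c_X:\End_K(X)\to\CO(B)_\ad,\qquad\langle c_X(f),v\rangle=\Trace(vf\kappa^{-1}).
\]
This is a module map, because $S(u)\kappa^{-1}=\kappa^{-1}S^{-1}(u)$ by \eqref{eq:S2}. The images of the $c_X$ exhaust $\CO(B)$, and
\begin{equation}\label{eq:mult}
c_{X\otimes Y}(f\otimes g)=c_X(f)\,c_Y(g).
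\end{equation}
The same holds for $G$-modules and $\CO(G)_\ad$. For a finite complex $X$ we define a chain map $c_X$ on the complex $\End_K(X)$ by taking $\sum_n(-1)^nc_{X^n}$ in degree zero.

\subsection{}
Let $\chi_\lambda\in\CO(B)$ be the character by which $U(\Gb)$ acts on $K_\lambda$, and put
\[
x^\lambda=c_{K_\lambda}(1)=q^{-2(\lambda,\rho)}\chi_\lambda .
\]
These elements form a basis of the subalgebra $\CO(H)\subset\CO(B)$, and the twisted action of $W$ is $w\bullet x^\lambda=x^{w\lambda}$. We map $\BZ[\Lambda]$ to $\CO(H)$ by $e^\lambda\mapsto x^\lambda$. By the triangular decomposition, $\CO(B)$ is a free right $\CO(H)$-module.

For finite-dimensional $G$-modules $V$, the element $c_V(1)\in\CO(G)$ is additive and multiplicative in $V$. Hence there is an algebra homomorphism
\[
\vartheta:\CO(H)^{W\bullet}=K\otimes_\BZ\BZ[\Lambda]^W\to\CO(G),\qquad\vartheta(\ch V)=c_V(1),
\]
and $\res(\vartheta(f))=f$. By \eqref{eq:mult}, right multiplication by $\CO(H)$ on $\CO(B)$, and by $\vartheta(\CO(H)^{W\bullet})$ on $\CO(G)$, commutes with the adjoint action. The map $\Psi$ is by definition the $G$-module map adjoint to $\varphi\otimes\chi\mapsto\res(\varphi)\chi$.

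\section{Induction functor}
\subsection{}
Let $\Ind$ and $\Ind_i$ be the right adjoints of restriction to $B$ from $G$ and from $P_i$. We write $\ev$ for the counits and omit restriction functors from the notation. We use the following standard facts; see \cite[Sections 2 and 4]{APW}.

The derived functors of $\Ind$ and $\Ind_i$ commute with filtered colimits. For a $G$-module $V$, the map $V\otimes\Ind(M)\to\Ind(V\otimes M)$ adjoint to $1\otimes\ev$ is bijective. This \emph{tensor identity} also holds with $V$ on the right, and for $\Ind_i$ and $P_i$-modules. The tensor product of an injective $B$-module with any $B$-module, in either order, is injective.

In rank one, $R^j\Ind_i=0$ for $j>1$, and $\Ind_i$ and $R^1\Ind_i$ preserve finite-dimensionality. If $n=(\lambda,\alpha_i^\vee)\geqq-1$, then
\begin{equation}\label{eq:rk1}
R^1\Ind_i(K_\lambda)=0,\qquad \ch\Ind_i(K_\lambda)=\sum_{m=0}^ne^{\lambda-m\alpha_i},
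\end{equation}
and $\ev:\Ind_i(K_\lambda)\to K_\lambda$ is onto when $n\geqq0$. In particular $R\Ind_i(V)=V$ for every $P_i$-module $V$.

\subsection{}
A complex of $G$-modules is a complex of $P_i$-modules for every $i$. So, starting from $R\Ind(M)\to M$ and applying adjunction $N$ times, we obtain a morphism
\begin{equation}\label{eq:BS}
R\Ind(M)\longrightarrow R\Ind_{i_1}\cdots R\Ind_{i_N}(M).
\end{equation}

\begin{proposition}[Kempf's and Demazure's theorems]\label{prop:KD}
Let $\lambda\in\Lambda^+$. Then $R^j\Ind(K_\lambda)=0$ for $j>0$, and \eqref{eq:BS} is an isomorphism for $M=K_\lambda$.
\end{proposition}

See \cite[Section 5]{APW} and \cite[Sections 3--5]{RH}, and also \cite{Kan}, \cite{W} for the vanishing with arbitrary $(K,q)$. Part of \cite{RH} is written for roots of unity in positive characteristic, so we recall why the second assertion does not depend on this. Let $\nabla_w$ be the quotient of $\Ind(K_\lambda)$ dual to the Demazure module for $w$, so that $\nabla_1=K_\lambda$ and $\nabla_{w_0}=\Ind(K_\lambda)$. If $s_iw>w$, then $\nabla_{s_iw}$ is a $P_i$-module mapping onto $\nabla_w$. Kashiwara's theorem on Demazure modules \cite{Kas}, proved over $\BZ[q^{\pm1}]$ in \cite[Section 3]{RH}, filters the kernel of this map, over the rank one Borel subalgebra, by modules $\Ker(\Ind_i(K_\nu)\to K_\nu)$ with $(\nu,\alpha_i^\vee)\geqq0$. The functor $R\Ind_i$ can be computed in rank one, and it kills these modules by \eqref{eq:rk1}. Thus $R\Ind_i(\nabla_w)=\nabla_{s_iw}$, and one iterates.

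\begin{lemma}\label{lem:BS}
The morphism \eqref{eq:BS} is an isomorphism for every $B$-module $M$. In particular $R^j\Ind=0$ for $j>N$, and each $R^j\Ind$ preserves finite-dimensionality.
\end{lemma}
\begin{proof}
We use the usual dimension shift (compare \cite[Section 4]{RH}). Compute all derived functors by tensoring on the right with an injective resolution of $K$. The cone $C(M)$ of \eqref{eq:BS} is then exact in $M$, commutes with filtered colimits and lies in degrees $\geqq-1$. Moreover $C(V\otimes M)\cong V\otimes C(M)$ for $G$-modules $V$.

We may assume $\dim M<\infty$. Choose $n$ such that all weights of $K_{n\rho}\otimes M$ are dominant, and a finite-dimensional $G$-module $V$ with lowest weight $-n\rho$. Then $M$ embeds in $M'=V\otimes K_{n\rho}\otimes M$, and $C(M')$ is acyclic by Proposition \ref{prop:KD}. So $H^jC(M)\cong H^{j-1}C(M'/M)$, which vanishes by induction on $j$.
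\end{proof}

\subsection{}
Call a bounded right resolution $K\to J$ by $B$-modules \emph{good} if $M\otimes J^n\otimes M'$ is acyclic for $\Ind$ and for all $\Ind_i$, for every $n$ and all $B$-modules $M,M'$. By Lemma \ref{lem:BS}, the truncation $\tau_{\leqq N}$ of an injective resolution is good. If $J$ and $J'$ are good, so are $J\otimes J'$ and $K_{-\lambda}\otimes J\otimes K_\lambda$.

We fix a good $J$. Both $\Ind(-\otimes J)$ and $\Ind(J\otimes-)$ compute $R\Ind$. They are bounded complexes of exact functors, so they preserve quasi-isomorphisms, even between unbounded complexes.

\section{Demazure functors}
\subsection{}
We begin with an elementary remark.

\begin{lemma}\label{lem:fin}
Let $Y$ be a bounded complex of locally finite modules over a $K$-algebra, with finite-dimensional cohomology. Every finite-dimensional subspace of $Y$ lies in a finite subcomplex $X$ such that $X\to Y$ is a quasi-isomorphism.
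\end{lemma}
\begin{proof}
Start with a finite subcomplex containing the subspace and cocycles which span the cohomology. Then, for $n$ descending, add to $X^n$ the submodule generated by preimages of a basis of $X^{n+1}\cap dY^n$.
\end{proof}

A \emph{$G$-linear functor} is a bounded complex $F=(F^n)$ of exact $K$-linear functors from $B$-modules to $B$-modules, together with isomorphisms of complexes
\[
\mu:V\otimes F(M)\to F(V\otimes M)
\]
which are natural in the $G$-module $V$ and the $B$-module $M$, and associative in $V$. We also require that $F(M)$ have finite-dimensional cohomology whenever $\dim M<\infty$. Morphisms are natural chain maps commuting with $\mu$. We say that $F$ is \emph{$G$-valued} if the complexes $F(M)$ are given functorially as complexes of $G$-modules and $\mu$ is a map of $G$-modules. We say that $F$ is \emph{acyclic} if $F(M)$ is acyclic whenever $\dim M<\infty$.

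Let $\CK$ be the abelian group generated by the classes $[F]$ of $G$-linear functors, with the relations
\begin{itemize}
\item $[F]=[F']+[F'']$ for each termwise exact sequence $0\to F'\to F\to F''\to0$;
\item $[F]=0$ for acyclic $F$.
\end{itemize}
Taking cones, we see that a shift changes the sign of the class, and that quasi-isomorphic functors have the same class.

A $G$-linear functor extends to bounded complexes and preserves quasi-isomorphisms. By this and Lemma \ref{lem:fin}, composition makes $\CK$ a ring. It acts on $\BZ[\Lambda]$ by
\[
[F]\cdot\ch M=\sum_j(-1)^j\ch H^j(F(M)).
\]
If $F$ is $G$-valued, the right side lies in $\BZ[\Lambda]^W$.

\subsection{}
We have the $G$-linear functors
\[
L_\lambda(M)=M\otimes K_\lambda,\qquad D_i(M)=\Ind_i(M\otimes J),\qquad D(M)=\Ind(M\otimes J),
\]
and $D\circ F$ is $G$-valued for every $F$. We map $\BZ[\Lambda]$ to $\CK$ by $e^\lambda\mapsto[L_\lambda]$, and put $\delta_i=[D_i]$, $\delta=[D]$. These classes do not depend on $J$, in view of the quasi-isomorphisms $J\to J\otimes J'\leftarrow J'$.

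\begin{lemma}\label{lem:rel}
In $\CK$ we have $\delta=\delta_{i_1}\cdots\delta_{i_N}$, $\delta_i^2=\delta_i$, and
\begin{equation}\label{eq:Leib}
\delta_if=s_i(f)\,\delta_i+\frac{f-s_i(f)}{1-e^{-\alpha_i}}\qquad(f\in\BZ[\Lambda]).
\end{equation}
\end{lemma}
\begin{proof}
Adjunction gives morphisms $D\to D_{i_1}\cdots D_{i_N}$ and $D_i\to D_iD_i$ of $G$-linear functors. They are quasi-isomorphisms by Lemma \ref{lem:BS} and because $R\Ind_i(V)=V$ for $P_i$-modules $V$.

The elements $f$ satisfying \eqref{eq:Leib} form a subring, which contains $e^{-\lambda}$ if it contains $e^\lambda$. So it suffices to treat $f=e^{\varpi_j}$. For $j\neq i$, the module $K_{\varpi_j}$ is a $P_i$-module, and $\delta_ie^{\varpi_j}=e^{\varpi_j}\delta_i$ by the tensor identity.

Now put $\varpi=\varpi_i$, $\alpha=\alpha_i$ and $J'=K_{-\varpi}\otimes J\otimes K_\varpi$. By \eqref{eq:rk1}, the $P_i$-module $E=\Ind_i(K_\varpi)$ fits in an exact sequence
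\begin{equation}\label{eq:E}
0\to K_{\varpi-\alpha}\to E\xrightarrow{\ev}K_\varpi\to0 .
\end{equation}
Consider the sequence
\begin{equation}\label{eq:Beil}
\Ind_i(M\otimes K_{-\varpi}\otimes J)\otimes K_{\varpi-\alpha}\to\Ind_i(M\otimes J')\xrightarrow{\ev}M\otimes J'.
\end{equation}
Its first arrow is the restriction of the map $\Ind_i(M\otimes K_{-\varpi}\otimes J)\otimes E\to\Ind_i(M\otimes J')$ adjoint to $\ev\otimes\ev$. The composite is therefore zero. The total complex $T(M)$ of \eqref{eq:Beil} is a $G$-linear functor, and $T(V\otimes M)\cong V\otimes T(M)$ even for $P_i$-modules $V$.

We claim that $T$ is acyclic. By \eqref{eq:rk1}, the cohomology of the three terms of \eqref{eq:Beil} forms the sequence $0\to K\xrightarrow{\sim}K$ for $M=K$, and the sequence \eqref{eq:E} for $M=K_\varpi$. So $T(K)$ and $T(K_\varpi)$ are acyclic. Tensoring with one-dimensional $P_i$-modules, we find that $T(K_\lambda)$ is acyclic when $(\lambda,\alpha^\vee)\in\{0,1\}$. The exact sequences
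\[
0\to T(K_{\lambda+\varpi-\alpha})\to E\otimes T(K_\lambda)\to T(K_{\lambda+\varpi})\to0
\]
extend this to all $\lambda$, by induction upwards and downwards on $(\lambda,\alpha^\vee)$. The claim follows by exactness of $T$.

Hence $e^{\varpi-\alpha}\delta_ie^{-\varpi}-\delta_i+1=0$, which is \eqref{eq:Leib} for $f=e^\varpi$.
\end{proof}

\subsection{}
The next lemma is an instance of the classical B\'ezoutian construction (compare \cite{SS}). Put $d=\prod_{\beta\in\Delta^+}(1-e^\beta)$.

\begin{lemma}\label{lem:Bez}
There are finitely many $a_r,b_r\in\BZ[\Lambda]$ such that $\sum_ra_r\,w(b_r)$ equals $d$ for $w=w_0$, and $0$ for all other $w\in W$.
\end{lemma}
\begin{proof}
Put $y_j=e^{\varpi_j}$, so that $\BZ[\Lambda]$ is the Laurent polynomial ring in the $y_j$. Let $h_i$ be the sum over the $W$-orbit of $y_i$. In $\BZ[\Lambda]\otimes_\BZ\BZ[\Lambda]$ write
\[
h_i\otimes1-1\otimes h_i=\sum_jm_{ij}\,(y_j\otimes1-1\otimes y_j),\qquad\Omega=\det(m_{ij}).
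\]
Let $p_w$ be the ring homomorphism $a\otimes b\mapsto a\,w(b)$. For $w\neq1$, the matrix $(p_w(m_{ij}))$ kills the non-zero vector $(y_j-wy_j)_j$, so $p_w(\Omega)=0$.

For $w=1$ we have $p_1(m_{ij})=\partial h_i/\partial y_j$, and so $e^\rho p_1(\Omega)=\det(y_j\,\partial h_i/\partial y_j)$. This determinant is $W$-anti-invariant, being the ratio of $\bigwedge_i\mathrm dh_i$ to $\bigwedge_j\mathrm dy_j/y_j$. It is the sum of $e^\rho$ and terms of lower weight. No regular dominant weight is lower than $\rho$, so it is the Weyl denominator. Thus $p_1(\Omega)=w_0(d)$, and we may take $\sum_ra_r\otimes b_r=(w_0\otimes1)(\Omega)$.
\end{proof}

\begin{proposition}\label{prop:one}
There are weights $\lambda_1,\dots,\lambda_m$ and $G$-valued $G$-linear functors $\Phi_1,\dots,\Phi_m$ such that $1=\sum_re^{\lambda_r}[\Phi_r]$ in $\CK$.
\end{proposition}
\begin{proof}
Put $\sigma_i=e^{\alpha_i}+(1-e^{\alpha_i})\delta_i$. By \eqref{eq:Leib} we have $\sigma_if=s_i(f)\sigma_i$. Also $\sigma_i\delta_i=\delta_i$, and hence
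\[
\sigma_i^2=e^{-\alpha_i}\sigma_i+(1-e^{-\alpha_i})\delta_i=1 .
\]
We shall show that
\begin{equation}\label{eq:sigma}
\sum_ra_r\,\delta_{i_1}\cdots\delta_{i_N}\,b_r=\sigma_{i_1}\cdots\sigma_{i_N}.
\end{equation}
Granting this, $1=\sum_ra_r\,\delta\,(b_r\sigma_{i_N}\cdots\sigma_{i_1})$. Every element of $\delta\CK$ is an integral combination of classes of $G$-valued functors. Expanding the $a_r$ and absorbing signs into shifts gives the proposition.

The ring $\CK$ might have torsion, so we check \eqref{eq:sigma} in a free module. Let $\CN_i$ be the free left $\BZ[\Lambda]$-module on two symbols $1,\delta_i$, made into a bimodule by $1f=f1$ and \eqref{eq:Leib}. Let $\CN$ be the tensor product of $\CN_{i_1},\dots,\CN_{i_N}$ over $\BZ[\Lambda]$. Multiplication is a bimodule map $\CN\to\CK$, so it suffices to prove \eqref{eq:sigma} in $\CN$. As $\CN$ is free on the left, we may extend scalars to the fraction field of $\BZ[\Lambda]$.

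There $\delta_i=(1-e^{\alpha_i})^{-1}(\sigma_i-e^{\alpha_i})$. Expanding, we get
\[
\delta_{i_1}\cdots\delta_{i_N}=\sum_{S\subset\{1,\dots,N\}}g_S\,\sigma_S ,
\]
where the $g_S$ are fractions and $\sigma_S$ is the subproduct of $\sigma_{i_1}\cdots\sigma_{i_N}$ indexed by $S$. We have $\sigma_Sf=w_S(f)\sigma_S$, where $w_S\in W$ is the corresponding subproduct of reflections. Only the full set $S$ has $w_S=w_0$. For it $g_S=d^{-1}$, since the roots $s_{i_1}\cdots s_{i_{n-1}}(\alpha_{i_n})$ enumerate $\Delta^+$. Now \eqref{eq:sigma} follows from Lemma \ref{lem:Bez}.
\end{proof}

\section{Traces}\label{sec:tr}
\subsection{}
Throughout this section $M$ is a finite-dimensional $B$-module and $A=\End_B(M)$. Let $Y$ be a bounded complex of $B$-modules, or of $G$-modules, with a commuting $A$-bimodule structure. We write $Z(Y)$ for the total complex of the Hochschild complex
\[
\cdots\to Y\otimes A\otimes A\to Y\otimes A\to Y .
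\]
The last term is in degree zero, the last map is $y\otimes a\mapsto ya-ay$, and the quantum group acts on the factor $Y$ only. The functor $Z$ preserves quasi-isomorphisms.

Suppose that $A$ acts on a finite complex $X$ of $B$-modules. Then $c_X(af)=c_X(fa)$ for $a\in A$, so $c_X$ extends by zero to a chain map $Z(\End_KX)\to\CO(B)_\ad$.

Put
\[
\CE=\Ind(J\otimes\End_KM).
\]
This is a bounded complex of $G$-modules and of $A$-bimodules. Evaluation gives a map of complexes of $B$-modules $\ev:\CE\otimes M\to J\otimes M$.

\subsection{}
Let $F$ be a $G$-linear functor. By functoriality $A$ acts on $F(M)$ and on $F(J\otimes M)$. Using Lemma \ref{lem:fin}, choose a finite quasi-isomorphic subcomplex $X\subset F(M)$ which is stable under $U(\Gb)$ and $A$. The map $K\to J$ induces a quasi-isomorphism $\iota:X\to F(J\otimes M)$. The composite
\[
\CE\otimes X\subset\CE\otimes F(M)\xrightarrow{\ \mu\ }F(\CE\otimes M)\xrightarrow{F(\ev)}F(J\otimes M)
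\]
corresponds to a map $\pi_F:\CE\to\Hom_K(X,F(J\otimes M))$ of complexes of $B$-modules. It is a map of $A$-bimodules, because $\mu$ is natural in both variables. We define the morphism
\[
\tr_F:Z(\CE)\to\CO(B)_\ad
\]
in $D(B)$ by the diagram
\begin{equation}\label{eq:zig}
Z(\CE)\xrightarrow{\pi_F}Z\bigl(\Hom_K(X,F(J\otimes M))\bigr)\xleftarrow[\sim]{\ \iota\ }Z(\End_KX)\xrightarrow{c_X}\CO(B)_\ad .
\end{equation}

\begin{lemma}\label{lem:add}
\begin{itemize}
\item[(i)] The morphism $\tr_F$ is independent of $X$, and $F\mapsto\tr_F$ induces an additive map on $\CK$.
\item[(ii)] $\tr_{L_\lambda\circ F}$ is $\tr_F$ followed by right multiplication by $x^\lambda$.
\item[(iii)] If $\Phi$ is $G$-valued, then $\tr_\Phi=\res\circ\tau_\Phi$ for a morphism $\tau_\Phi:Z(\CE)\to\CO(G)_\ad$ in $D(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The diagram \eqref{eq:zig} makes sense for any $A$-linear quasi-isomorphism $X\to F(M)$ from a finite complex, injective or not. Let $0\to F'\to F\to F''\to0$ be exact. Suppose that we are given a compatible exact sequence $0\to X'\to X\to X''\to0$ of such complexes. We show that, for these choices, $\tr_F=\tr_{F'}+\tr_{F''}$.

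Put $Y=F(J\otimes M)$ and $Y'=F'(J\otimes M)$. Consider the subcomplexes
\begin{align*}
\Hom^\flat&=\{f\in\Hom_K(X,Y)\mid f(X')\subset Y'\},\\
\End^\flat&=\{f\in\End_K(X)\mid f(X')\subset X'\}.
\end{align*}
The first is an extension of $\Hom_K(X',Y')$ by $\Hom_K(X'',Y)$, and the second is an extension of $\End_K(X')$ by $\Hom_K(X'',X)$. So $\iota:\End^\flat\to\Hom^\flat$ is a quasi-isomorphism. The map $\pi_F$ lands in $\Hom^\flat$, so $\tr_F$ can be computed with these subcomplexes. Restriction to $X'$, and passage to the quotient $X''$, map the resulting diagram to the diagrams \eqref{eq:zig} for $F'$ and $F''$. On $\End^\flat$ we have $c_X=c_{X'}+c_{X''}$, because the trace of a block triangular matrix is the sum of the traces of its diagonal blocks. This proves the formula.

Taking $F'=F$ and $F''=0$, we see that two nested subcomplexes $X'\subset X$ give the same $\tr_F$. Any two choices lie in a third, so $\tr_F$ is well defined. If $F$ is acyclic we may take $X=0$.

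Finally, compatible choices exist for every exact sequence of functors. Choose $X''\subset F''(M)$, then a finite stable subcomplex $X_0\subset F(M)$ with image $X''$, then $X'\subset F'(M)$ containing $X_0\cap F'(M)$, and put $X=X_0+X'$. The inclusion $X\subset F(M)$ is a quasi-isomorphism by the five lemma.

(ii) Use the subcomplex $X\otimes K_\lambda$ and \eqref{eq:mult}.

(iii) Choose $X$ stable under $U(\Gg)$. Then \eqref{eq:zig}, with $\CO(G)_\ad$ as its last term, is a diagram of complexes of $G$-modules. It defines $\tau_\Phi$.
\end{proof}

\subsection{}
Let $A_0$ be the image of $U(\Gb)$ in $\End_K(M)$. It is a $B$-module under left multiplication. Call $M$ \emph{adapted} if $A_0$ is isomorphic to a direct summand of $M$. Replacing $M$ by $M\oplus A_0$ does not change $A_0$, so every finite-dimensional $B$-module is a summand of an adapted one. Put
\[
C_M=c_M(\End_KM)=A_0^*\subset\CO(B)_\ad .
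\]
Then $\CO(B)_\ad$ is the directed union of the $C_M$ with $M$ adapted.

Using an injective resolution of $\CO(B)_\ad$ we obtain the adjunction
\begin{equation}\label{eq:adj}
\Hom_{D(B)}(Z(\CE),\CO(B)_\ad)\cong\Hom_{D(G)}(Z(\CE),R\Ind(\CO(B)_\ad)).
\end{equation}

\begin{lemma}\label{lem:id}
If $M$ is adapted, then $c_M$ induces an isomorphism $Z(\CE)\cong R\Ind(C_M)$ in $D(G)$. Under \eqref{eq:adj}, $\tr_{\id}$ corresponds to the morphism induced by the inclusion $C_M\subset\CO(B)_\ad$.
\end{lemma}
\begin{proof}
Let $p\in A$ be a projection of $M$ onto $A_0$. As a left $A$-module, $M\cong\Hom_{A_0}(A_0,M)\cong Ap$ is projective. The homology of $Z(\End_KM)=Z(M\otimes M^*)$ is $\Tor^A_\bullet(M^*,M)$. It is therefore concentrated in degree zero, where it is $M^*p=(pM)^*$. This space has the dimension of $A_0$, and $c_M$ maps it onto $C_M$. So $c_M:Z(\End_KM)\to C_M$ is a quasi-isomorphism, and hence so is
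\[
Z(\CE)=\Ind(J\otimes Z(\End_KM))\longrightarrow\Ind(J\otimes C_M).
\]

For $F=\id$ take $X=M$. Then $\pi_F$ is the counit $\CE\to J\otimes\End_KM$. So $\tr_{\id}$ is represented by $(1\otimes c_M)\circ\ev:Z(\CE)\to J\otimes\CO(B)_\ad$, whose adjoint is $\Ind(1\otimes c_M)$.
\end{proof}

For adapted $M$ and $G$-valued $\Phi$ we thus have a map $H^0(\tau_\Phi):\Ind(C_M)\to\CO(G)_\ad$. We compute it on the image of $\Psi$.

\begin{lemma}\label{lem:val}
Let $V$ be a finite-dimensional $G$-module and $\nu\in\Lambda$. Suppose that $M$ is adapted and has $V\otimes K_\nu$ as a direct summand. Let $\varphi=c_V(g)$ with $g\in\End_KV$. Then $\Psi(\varphi\otimes x^\nu)\in\Ind(C_M)$, and
\[
H^0(\tau_\Phi)\bigl(\Psi(\varphi\otimes x^\nu)\bigr)=\varphi\,\vartheta([\Phi]\cdot e^\nu).
\]
\end{lemma}
\begin{proof}
Consider the $B$-module map $\End_KV\to\End_KM$ which sends $g$ to $g\otimes1$, extended by zero on a complement of $V\otimes K_\nu$. Its adjoint is a $G$-module map
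\[
\End_KV\to\Ind(\End_KM)\subset\CE^0,\qquad g\mapsto\tilde g .
\]
The element $\tilde g$ is a cycle of degree zero in $Z(\CE)$. Its class in $\Ind(C_M)$ is $\Psi(c_V(g)\otimes x^\nu)$, since both are $G$-module maps in $g$ adjoint to $g\mapsto\res(c_V(g))\,x^\nu$.

Let $\gamma$ be the $K$-linear chain endomorphism of $\Phi(M)$ which is $g\otimes1$ on $\Phi(V\otimes K_\nu)\cong V\otimes\Phi(K_\nu)$ and zero on the complement. Since $\mu$ is natural and associative, $\pi_\Phi(\tilde g)$ is $\gamma|_X$ followed by $\Phi(M)\to\Phi(J\otimes M)$. Choose a $K$-linear chain map $\gamma':X\to X$ which is homotopic to $\gamma|_X$ as a map into $\Phi(M)$. Then $\pi_\Phi(\tilde g)$ and $\iota\gamma'$ are cohomologous, so $\tau_\Phi$ sends the class of $\tilde g$ to $c_X(\gamma')$.

The alternating trace of a chain map equals its alternating trace on cohomology. Applying this to $v\gamma'\kappa^{-1}$ for $v\in U(\Gg)$, and using \eqref{eq:mult}, we get
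\[
c_X(\gamma')=\sum_j(-1)^jc_{V\otimes H^j(\Phi(K_\nu))}(g\otimes1)=c_V(g)\,\vartheta([\Phi]\cdot e^\nu).\qedhere
\]
\end{proof}

\section{Main result}
\subsection{}
We prove Theorem \ref{thm:1}. Take $\lambda_r$ and $\Phi_r$ as in Proposition \ref{prop:one}, and let $M$ be adapted. By Lemma \ref{lem:add},
\[
\tr_{\id}=\sum_r(\,\cdot\,x^{\lambda_r})\circ\res\circ\tau_{\Phi_r}.
\]
Apply \eqref{eq:adj} and Lemma \ref{lem:id}. They show that the morphism $R\Ind(C_M)\to R\Ind(\CO(B)_\ad)$ induced by the inclusion is the composite
\begin{equation}\label{eq:fact}
\begin{split}
R\Ind(C_M)&\xrightarrow{\ \tau\ }\CO(G)_\ad\otimes_{\CO(H)^{W\bullet}}\CO(H)\\
&\xrightarrow{\ \Psi\ }\Ind(\CO(B)_\ad)\longrightarrow R\Ind(\CO(B)_\ad),
\end{split}
\end{equation}
where $\tau=\sum_r\tau_{\Phi_r}\otimes x^{\lambda_r}$.

The target of $\tau$ is concentrated in degree zero. So $R^j\Ind(C_M)\to R^j\Ind(\CO(B)_\ad)$ is zero for $j>0$, and for $j=0$ its image lies in the image of $\Psi$. Now $\CO(B)_\ad$ is the directed union of the $C_M$, and $R^j\Ind$ commutes with directed unions. Hence $R^j\Ind(\CO(B)_\ad)=0$ for $j>0$, and $\Psi$ is surjective.

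For injectivity, write an element of the source of $\Psi$ as a finite sum $z=\sum_\nu\varphi_\nu\otimes x^\nu$. Choose a finite-dimensional $G$-module $V$ having all the $\varphi_\nu$ among its matrix coefficients, and an adapted $M$ having all the corresponding $V\otimes K_\nu$ as summands. By Lemma \ref{lem:val}, $\Psi(z)\in\Ind(C_M)$ and
\[
H^0(\tau)(\Psi(z))=\sum_{\nu,r}\varphi_\nu\,\vartheta([\Phi_r]\cdot e^\nu)\otimes x^{\lambda_r}=\sum_\nu\varphi_\nu\otimes x^\nu=z .
\]
The middle equality holds because $\sum_re^{\lambda_r}([\Phi_r]\cdot e^\nu)=e^\nu$ in $\BZ[\Lambda]$, by Proposition \ref{prop:one}. So $\Psi(z)=0$ implies $z=0$. This proves Theorem \ref{thm:1}.\qed

\subsection{}
We deduce Theorem \ref{thm:2}. Suppose that a $B$-module $Y$ is $\Ind$-acyclic and that $y$ is an injective endomorphism of $Y$. The long exact sequence shows that $Y/yY$ is $\Ind$-acyclic, and that $\Ind(Y/yY)=\Ind(Y)/y\Ind(Y)$.

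The elements $x^{\varpi_i}-t(x^{\varpi_i})$ $(i\in I)$ generate $\Ker(t)$. They form a regular sequence on the free $\CO(H)$-module $\CO(B)_\ad$. Starting from Theorem \ref{thm:1} and dividing by them one at a time, we find that $\CO(B)_{\ad,t}$ is $\Ind$-acyclic and that
\[
\Ind(\CO(B)_{\ad,t})=\Ind(\CO(B)_\ad)\otimes_{\CO(H)}K\cong\CO(G)_{\ad,t}.
\]
This isomorphism is induced by $\Psi$, so it is the map adjoint to restriction.\qed

\section{Application to the representation theory}
\subsection{}
Let $\ell>1$ be odd, prime to the index of the root lattice in $\Lambda$, and prime to $3$ in type $G_2$. Take $K=\BC$ and let $q=\zeta$ be a primitive $\ell$-th root of unity. For $t\in H$, let $\DD_{\CB_\zeta,t}$ be the sheaf of twisted differential operators on the quantized flag manifold $\CB_\zeta$. Let $U_{\zeta,t}$ be the quotient of the De Concini--Kac algebra by the corresponding character of its Harish-Chandra center.

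We quote two reductions from \cite{T2}, in the form in which they are reviewed in \cite[Section 7]{T3}. Neither involves a prime power hypothesis, and we do not reprove them.
\begin{itemize}
\item[(a)] If the conclusion of Theorem \ref{thm:2} holds for $t$, then the natural map $U_{\zeta,t}\to R\Gamma(\CB_\zeta,\DD_{\CB_\zeta,t})$ is an isomorphism.
\item[(b)] If this map is an isomorphism and $|W\bullet t|=|W|$, then the bounded derived categories of coherent $\DD_{\CB_\zeta,t}$-modules and of finitely generated $U_{\zeta,t}$-modules are equivalent.
\end{itemize}
Together with Theorem \ref{thm:2} they give the following.

\begin{corollary}\label{cor:D}
For every $\ell$ as above and every $t\in H$ we have $R\Gamma(\CB_\zeta,\DD_{\CB_\zeta,t})\cong U_{\zeta,t}$. If $|W\bullet t|=|W|$, then
\[
D^b(\Mod_{\mathrm{coh}}(\DD_{\CB_\zeta,t}))\cong D^b(\Mod_f(U_{\zeta,t})).
\]
\end{corollary}

\subsection{}
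Theorems 1.1 and 1.2 of \cite{T3} are the case in which $\ell$ is a prime power and $t^\ell$ has finite order prime to $\ell$. For the role of Theorem \ref{thm:1} in Lusztig's conjecture on non-restricted modules we refer to \cite{T4} and to the introduction of \cite{T5}.

\end{document}
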